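# Gluon Transport with a Condensate beyond Isotropy and beyond the Leading Logarithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** We expand the gluon collision integral with a condensate at small screening mass, for distributions with arbitrary angular dependence. The power singularities, which cancel for isotropic distributions, survive for every anisotropic one and generate an angular diffusion. The condensate term is obtained up to a vanishing error. The isotropic equations are extended beyond the leading logarithm, and completed by a condition on the effective temperature that is necessary and sufficient for energy conservation. For the linearized theory we prove that solutions of the Boltzmann equation converge to those of the small angle equations, uniformly in time.

## 1. Introduction

Elastic collisions drive an overpopulated system of gluons towards Bose condensation [1]. The approach to the onset has been described by a Fokker–Planck equation, for massless [2] and for massive [3] gluons. Blaizot and Liao [4] carried this description past the onset. They found that the linear singularities due to scattering on the condensate cancel, and obtained leading log equations for the gas and the condensate.

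Their result is restricted to isotropic distributions and to the leading logarithm. It also involves an effective temperature $T^*=I_a/I_b$, a ratio of two integrals that diverge once the condensate is present. This paper removes the two restrictions on the condensate term and finds the equation that determines $T^*$. It also shows that, near equilibrium, the small angle equations do approximate the Boltzmann dynamics.

To our knowledge, later work has not addressed these points. Ref. [5] leaves out the coupling of the gas to the condensate, and Refs. [6] simulate massless gluons. Kinetic equations with a condensate for contact interactions were derived in [7], and their linearization is studied in [8]. The Landau limit of the quantum Boltzmann equation is analyzed in [9], without a separate condensate term. The mechanism behind our power singularities, Bose stimulation at small momentum transfer, is familiar from light scattering on cold gases [10].

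The results are stated in Sect. 2. The contributions to the collision integral are calculated in Sect. 3. The conservation laws and the convergence of solutions are established in Sect. 4.

## 2. The collision term and its small angle expansion

We use the transport equation of Ref. [4], with time denoted by $\tau$:

$$
\partial_\tau f_1=\frac1{4E_1}\int\prod_{i=2}^4\frac{d^3p_i}{(2\pi)^32E_i}\,(2\pi)^4\delta^{(4)}\,|\mathcal M|^2\,\mathcal G[f],\qquad |\mathcal M|^2=\kappa\left[\frac{s|u|}{(|t|+m_D^2)^2}+(t\leftrightarrow u)\right].\tag{1}
$$

Here $\delta^{(4)}$ conserves energy and momentum, $\kappa=128\pi^2\alpha_s^2N_c^2$, $E=\sqrt{p^2+m^2}$, and

$$\mathcal G[f]=f_3f_4(1+f_1)(1+f_2)-f_1f_2(1+f_3)(1+f_4).$$

We write $x=E-m$ for the kinetic energy and $v_i=p_i/E_i$ for velocities. A prime is a derivative with respect to energy, a bar is an average over directions, and $\Delta$ is the Laplacian on the unit sphere. The distribution is

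$$
f=(2\pi)^3n_c\,\delta^{(3)}(\mathbf p)+g,\qquad g=g_T+r(\mathbf p),\qquad g_T=\frac1{e^{x/T}-1},\tag{2}
$$

with $n_c,T>0$ and $r$ a Schwartz function on $\mathbb R^3$. This is the hypothesis of Ref. [4], where $T$ is called $T^*$, without isotropy. We set

$$
h=g(1+g),\quad r_0=r(0),\quad m_r=\frac{m_D^2}{2m},\quad L=\ln\frac{\Lambda}{m_r}-1,\quad \lambda=\frac{\kappa n_c}{32\pi m},\quad c=\frac{\kappa}{512\pi^3},
$$

where $\Lambda$ is an arbitrary fixed energy. The limit $m_D\to0$ is taken with everything else fixed.

As in [4], the collision integral is $C_0+C_c$, where $C_c$ collects the four terms with one particle in the condensate. We integrate it against a test function, $(\phi,C)\equiv\int dx\,pE\,\overline{\phi\,C}$. With $d\Phi$ the four-particle phase space including $(2\pi)^4\delta^{(4)}$, the symmetries of (1) give

$$
(\phi,C_0)=\frac{\pi^2\kappa}2\int d\Phi\,\frac{s|u|}{(|t|+m_D^2)^2}\,\mathcal G[g]\,(\phi_1+\phi_2-\phi_3-\phi_4).\tag{3}
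$$

In this form the four condensate terms are equal. Let particle 1 be at rest, and let particles 4, 3, 2 have momenta $\mathbf k$, $\mathbf q$, $\mathbf P=\mathbf k+\mathbf q$ and kinetic energies $x$, $y$, $z=x+y$. Then $s=2m(z+2m)$, $|t|=2my$ and $|u|=2mx$. The phase space reduces to $dx\,dy/(64\pi^3m)$ times an average $\langle\cdot\rangle$ over orientations, so that

$$
(\phi,C_c)=\lambda\int_0^\infty\frac{F(y)\,dy}{(y+m_r)^2},\qquad F(y)=\int_0^\infty dx\;x(z+2m)\,\langle G\,D\phi\rangle,\tag{4}
$$

$$
G=g_P(1+g_k+g_q)-g_kg_q,\qquad D\phi=\phi_k+\phi_q-\phi_P-\phi(0).
$$

We keep the symmetry factor $1/2$ of the transport equation. It is absent from the individual terms in [4], whose coefficient therefore corresponds to $2\lambda$.

Two fluxes will appear:

$$
j(x)=p^2\,(T\bar g'+\bar h),\qquad j_0(x_1)=c\int_0^\infty dx_2\,Z\,(g_1'h_2-h_1g_2'),\tag{5}
$$

$$
Z=\int_{|v|<\min(v_1,v_2)}dv\;v^2\left[6E_1^2E_2^2-\frac{2m^2(E_1^2+E_2^2)}{1-v^2}-\frac{2m^4}{(1-v^2)^2}\right].
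$$

The first is the flux of [4], averaged over angles. It has the finite limit $j(0)=4mTr_0$. The second is the Landau flux of [2,3], for the matrix element (1).

**Theorem 1.** *Let $\phi$ be smooth, with polynomially bounded derivatives. Then*

$$
(\phi,C_c)=\lambda\left[\frac{F(0)}{m_r}+L\,F'(0)+R_c\right]+O(m_r\ln^2m_r),\tag{6}
$$

$$
F(0)=mT\int dx\;\overline{\big(\phi-\mathbf p\cdot\nabla\phi(0)\big)\,\Delta g},\qquad R_c=\int_0^\infty\frac{dy}{y^2}\big[F(y)-F(0)-yF'(0)\,\theta(\Lambda-y)\big].\tag{7}
$$

*If $\phi$ vanishes near the origin,*

$$
F'(0)=\int dx\;\overline{\phi\left\{\partial_x\big[p^2(Tg'+h)\big]+mr_0\,\Delta g+\frac{m^2T}{8p^2}\,\Delta(\Delta-10)\,g\right\}}.\tag{8}
$$

*If $\phi$ is isotropic, then $F(0)=0$ and*

$$
F'(0)=\int dx\,\phi\,j'+j(0)\,\phi(0)+\mathcal S\,\phi'(0),\qquad \mathcal S\equiv\int_0^\infty j\,dx.\tag{9}
$$

The combination $LF'(0)+R_c$ does not depend on $\Lambda$. Since $F\equiv0$ for $\phi=1,E,\mathbf p$, each term of (6) conserves number, energy and momentum.

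**Theorem 2.** *Let $\phi$ be smooth, with compact support away from the origin. Then*

$$
(\phi,C_0)=\frac{\kappa m^2T^2}{256\,m_D}\int dx\;\overline{\phi\,\Delta g}+O(\ln^2m_D).\tag{10}
$$

*If $g$ and $\phi$ are isotropic, then, with $R_0$ independent of $m_D$ and given in (25),*

$$
(\phi,C_0)=-L\int dx\,j_0\,\phi'+R_0+O(m_D^{1/2}).\tag{11}
$$

For $\mathbf p\neq0$ the transport equation therefore reads, in the sense of distributions,

$$
pE\,\partial_\tau g=\left(\frac{\kappa\,mT\,n_c}{16\pi\,m_D^2}+\frac{\kappa\,m^2T^2}{256\,m_D}\right)\Delta g+O(\ln^2m_D).\tag{12}
$$

The power singularities are absent from (12) if and only if $g$ is isotropic. In that case the leading log equations are

$$
pE\,\partial_\tau g=L\,\partial_x(\lambda j+j_0),\qquad 2\pi^2\,\partial_\tau n_c=4mTr_0\,\lambda L,\qquad \mathcal S=0,\tag{13}
$$

and $\lambda R_c+R_0$ is the complete next-to-leading term. The first two equations have the form found in [4]. The third is new, and is forced by the following result.

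**Theorem 3.** *For isotropic $g$ the following are equivalent:*

1. *$\mathcal S=0$;*
2. *the first equation of (13) conserves the kinetic energy;*
3. *$j_0$ is bounded as $p\to0$;*
4. *the exact rate $\partial_\tau n_c$ given by $C_c$ is $o(1/m_r)$.*

*When they hold, (13) conserves particle number. If also $g>0$, and $\psi=\ln(1+1/g)$ and $\psi'$ are polynomially bounded, the entropy production is nonnegative and vanishes only for $g=g_T$.*

These statements concern the collision term. To compare solutions, we linearize around equilibrium, $g=g_T+h_T\chi$ with $h_T=g_T(1+g_T)$. Equation (1) becomes $\partial_\tau\chi=-A\chi$ in the Hilbert space $\mathcal H$ with norm $\|\chi\|^2=\int dx\,pE\,h_T\overline{\chi^2}$. The self-adjoint operator $A\ge0$ is defined by the quadratic form (28) below.

Decompose $\chi$ into components $\varphi(x)Y(\hat{\mathbf p})$, with $Y$ a real spherical harmonic of degree $\ell$ and $\overline{Y^2}=1$. Let $B_\ell$ be the operators in $\mathcal H$ associated with the forms

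$$
\begin{aligned}
\mathcal F_0&=\lambda T\min_b\int dx\,p^2h_T(\varphi'-b)^2+\frac c2\iint dx_1dx_2\,Z\,h_{T1}h_{T2}(\varphi_1'-\varphi_2')^2,\\
\mathcal F_1&=2\lambda mT\min_a\int dx\,h_T(\varphi-ap)^2,\\
\mathcal F_\ell&=\ell(\ell+1)\,\lambda mT\int dx\,h_T\,\varphi^2\qquad(\ell\ge2).
\end{aligned}\tag{14}
$$

Let $A_{\rm sa}$ equal $LB_0$ for $\ell=0$ and $B_\ell/m_r$ for $\ell\geq1$. We shall see that $LB_0$ is the linearization of (13), including the condition $\mathcal S=0$. The operator $B_\ell/m_r$ is the leading term of (12), and the constant $a$ accounts for the momentum taken up by soft gluons.

**Theorem 4.** *For every $\chi\in\mathcal H$,*

$$
\lim_{m_D\to0}\;\sup_{\tau\ge0}\big\|e^{-\tau A}\chi-e^{-\tau A_{\rm sa}}\chi\big\|=0.\tag{15}
$$

No smoothness, symmetry or constraint is imposed on the initial data. Components with $\ell\ge2$ decay at the rate $\ell(\ell+1)\lambda mT/(m_r\,pE)$, and the $\ell=1$ components relax to the conserved momentum on the same time scale. The isotropic equations (13) take over on the much longer scale $1/L$.

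## 3. Calculation of the contributions $C_c$ and $C_0$

### 3.1 The contribution $C_c$: form of the expansion

Set $x=\xi^2$ and $y=\eta^2$. Energy conservation is equivalent to $\mathbf k\cdot\mathbf q=xy$, and is solved by

$$
\mathbf k=\xi\sqrt{x+2m}\;\mathbf e_1,\qquad \mathbf q=\frac{\xi y}{\sqrt{x+2m}}\,\mathbf e_1+\eta\sqrt{\frac{2m(z+2m)}{x+2m}}\;\mathbf e_2 .\tag{16}
$$

The average $\langle\cdot\rangle$ runs over orthonormal pairs $(\mathbf e_1,\mathbf e_2)$. The vectors (16) are smooth in $(\xi,\eta)\in\mathbb R^2$, and a change of sign of $\xi$ or $\eta$ amounts to reversing $\mathbf e_1$ or $\mathbf e_2$. The average of a smooth function of $\mathbf k,\mathbf q$ is thus even in $\xi$ and in $\eta$. A smooth even function is a smooth function of the square of its argument [11], so the average is smooth in $(x,y)$ up to the boundary.

The function $\gamma=xg$ is Schwartz on $\mathbb R^3$, and

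$$
N\equiv xyz\,G=x\gamma_q(\gamma_P-\gamma_k)+y\gamma_k(\gamma_P-\gamma_q)+xy\,\gamma_P .\tag{17}
$$

Both $N$ and $D\phi$ vanish at $\xi=0$ and at $\eta=0$, so each is divisible by $\xi\eta$. Moreover $N=O(z^{3/2})$. Hence $(z+2m)\langle N\,D\phi\rangle=xy\,H(x,y)$, where $H$ is smooth, decreases rapidly with all its derivatives, and satisfies $H(0,0)=0$. This gives

$$
F(y)=\int_0^\infty dx\,\frac{x}{x+y}\,H(x,y).
$$

Since $H=O(z)$, the second $y$ derivative of the integrand is $O(1/z)$. Therefore $F''=O(\ln y)$ at small $y$, and the bracket in the definition of $R_c$ is $O(y^2\ln y)$.

We now use

$$
\int_0^\infty\frac{dy}{(y+m_r)^2}=\frac1{m_r},\qquad \int_0^\Lambda\frac{y\,dy}{(y+m_r)^2}=L+O(m_r),\qquad 0\le\frac1{y^2}-\frac1{(y+m_r)^2}\le\frac{2m_r}{y^2(y+m_r)} .
$$

The first two relations give the singular terms of (6). The third bounds the remainder by a multiple of $m_r+m_r\int_0^1dy\,|\ln y|/(y+m_r)=O(m_r\ln^2m_r)$. This proves (6).

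### 3.2 The contribution $C_c$: coefficients

The bounds on $H$ allow us to take $y\to0$ under the $x$ integral. We write $G=g_q(g_P-g_k)+g_P(1+g_k)$.

**The linear singularity.** As $y\to0$ we have $\mathbf q\simeq\sqrt{2my}\,\mathbf e_2$, and

$$
G\simeq\frac Ty\,\mathbf q\cdot\nabla g(\mathbf k),\qquad D\phi\simeq-\mathbf q\cdot[\nabla\phi(\mathbf k)-\nabla\phi(0)].
$$

Averaging over $\mathbf e_2\perp\mathbf k$ gives $F(0)=-mT\int dx\,p^2\,\overline{\nabla_\perp g\cdot[\nabla\phi-\nabla\phi(0)]}$. An integration by parts on the sphere yields (7). The small energy transfer $y$ is compensated by the Bose factor $T/y$ of the recoiling particle, which is why the singularity survives.

**Isotropic test functions.** Here $D\phi/y\to\phi'(0)-\phi'(x)$, while

$$
x(z+2m)\,\langle G\rangle\to j(x).\tag{18}
$$

Thus $F'(0)=\int dx\,j\,[\phi'(0)-\phi'(x)]$, which is (9).

**Test functions vanishing near the origin.** For small $y$, $D\phi=\phi_k-\phi_P$. With $n=g+\frac12$,

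$$
G=n_q(n_P-n_k)+\big(n_Pn_k-\tfrac14\big),\qquad n_q=\frac Ty+r_0+O(\sqrt y).
$$

By (16), the angle $\theta$ between $\mathbf k$ and $\mathbf P$ obeys $\sigma\equiv\sin^2\theta=2my/[z(x+2m)]$. Averaging over directions at a fixed angle $\theta$ multiplies harmonics by the Legendre polynomial $\mathrm P_\ell(\cos\theta)$. This is a symmetric operator $1-M$, with

$$
M=-\frac\sigma4\,\Delta-\frac{\sigma^2}{64}\,\Delta(\Delta+6)+O(\sigma^3).
$$

We take the mean energy $(x+z)/2$ as integration variable and call $p$ the corresponding momentum. Then $x(z+2m)=p^2-my+O(y^2)$ and $\sigma=2my/(p^2+my)+O(y^3)$. It follows that

$$
\begin{aligned}
x(z+2m)\langle(n_P-n_k)D\phi\rangle&=-(p^2-my)\,\overline{y^2g'\phi'+2\phi Mg}+O(y^3)\\
&=my\,\overline{\phi\Delta g}+y^2\,\overline{\frac{m^2}{8p^2}\phi\,\Delta(\Delta-10)g-p^2g'\phi'}+O(y^3),\\
x(z+2m)\langle(n_Pn_k-\tfrac14)D\phi\rangle&=-y\,p^2\,\overline{h\phi'}+O(y^2).
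\end{aligned}
$$

The $O(\sqrt y)$ part of $n_q$ contributes $O(y^{3/2})$, since $(n_P-n_k)D\phi=O(y)$ before averaging. Multiplying the first expression by $T/y+r_0$, adding the second, and collecting the terms of order $y$, we obtain (8). This completes the proof of Theorem 1.

### 3.3 The contribution $C_0$

We use the transfer variables of Ref. [12]: $\mathbf q=\mathbf p_3-\mathbf p_1$ and $\omega=E_3-E_1\equiv qv$, so that $|t|=q^2(1-v^2)$. With $\beta$ the azimuth of $\mathbf p_1$ around $\mathbf q$,

$$
d\Phi=\frac{1}{16(2\pi)^8}\,\frac{d^3q}{q}\,\frac{d^3p_2}{E_2E_4}\,dE_1\,d\beta .\tag{19}
$$

By symmetry, the last factor of (3) can be replaced by $2(\phi_1-\phi_3)$. We also use

$$
\mathcal G=(g_3-g_1)\,g_4(1+g_2)+g_1(1+g_3)(g_4-g_2).\tag{20}
$$

Fix a small $\delta>0$, and consider first $q>\delta$. One of the particles 1, 3 lies in the support of $\phi$. Hence $|t|$ is bounded below, and at most two particles can be soft. The range of $q$ at fixed energies is at most $2\min_ip_i$, and $\iint dx\,d\tilde x\,\min(x,\tilde x)^{1/2}/(x\tilde x)$ converges at the origin. This region therefore contributes a constant plus $O(m_D^2)$.

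For $q<\delta$, particles 1 and 3 stay in a compact set away from the origin. In particular $|v|$ stays away from 1.

**General distributions.** Splitting the integrals at $p_2=2q$, we have

$$
\int d^3p_2\,E_2^2\,|g_4-g_2|=O\!\left(q\ln\tfrac1q\right),\qquad \int d^3p_2\,E_2^2\,(p_2+q)\,|g_4(1+g_2)|=O\!\left(\ln\tfrac1q\right).\tag{21}
$$

By the first bound, the second term of (20) contributes at most a multiple of

$$\int_0^\delta dq\,\frac{q^3\ln(1/q)}{(q^2+m_D^2)^2}=O(\ln^2m_D).$$

In the first term of (20), $v=O(p_2+q)$. Up to errors of that order, $\mathbf p_1$ lies in the plane orthogonal to $\mathbf q$, and $s|u|/(E_2E_4)=4p_1^2$. The second bound in (21) shows that these errors also contribute $O(\ln^2m_D)$. The remaining integrals factorize:

$$
\int d^3p_2\,g_4(1+g_2)=(2mT)^2\!\int\frac{d^3p_2}{p_2^2\,|\mathbf p_2-\mathbf q|^2}+O(1)=\frac{4\pi^3m^2T^2}{q}+O(1),
$$

$$
-\int d\hat{\mathbf q}\int_{\mathbf p\perp\mathbf q}dE\,d\beta\;4p^2\,(\hat{\mathbf q}\cdot\nabla g)(\hat{\mathbf q}\cdot\nabla\phi)=16\pi^2\int dx\,\overline{\phi\Delta g}.
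$$

The $O(1)$ term gives a logarithm. Using $\int_0^\infty q^2dq/(q^2+m_D^2)^2=\pi/4m_D$ and the overall factor $\kappa/2^{12}\pi^6$ from (3) and (19), we obtain (10).

**Isotropic distributions.** Let $\tilde E_1=(E_1+E_3)/2$, $\tilde E_2=(E_2+E_4)/2$ and $E_*^2=m^2/(1-v^2)+q^2/4$. The allowed region is $\tilde E_{1,2}>E_*$. With $\beta$ now the relative azimuth,

$$
s|u|=4(1-v^2)^2\left\{\Big[\tilde E_1\tilde E_2-\sqrt{(\tilde E_1^2-E_*^2)(\tilde E_2^2-E_*^2)}\,\cos\beta\Big]^2-E_*^4\right\}.
$$

For any function $X$ of the energies, (19) then gives

$$
\int d\Phi\,\frac{s|u|\,X}{(|t|+m_D^2)^2}=\frac1{2^8\pi^5}\int_{-1}^1dv\int_0^\infty\frac{q\,dq}{[q^2+m_D^2/(1-v^2)]^2}\int_{\tilde E_{1,2}>E_*}d\tilde E_1d\tilde E_2\;\Pi\,X,\tag{22}
$$

where $\Pi=6\tilde E_1^2\tilde E_2^2-2E_*^2(\tilde E_1^2+\tilde E_2^2)-2E_*^4$. Let $q^2\Psi(q,v)$ be the inner integral for $X=\mathcal G\,(\phi_1-\phi_3)$. Its limit is

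$$
\Psi(0,v)=-v^2\int_{E_{1,2}>E_*} dE_1dE_2\;\Pi|_{q=0}\,(g_1'h_2-h_1g_2')\,\phi_1'.\tag{23}
$$

We claim that

$$
\int dv\,|\Psi(q,v)-\Psi(0,v)|=O(\sqrt q).\tag{24}
$$

Put $\tilde x=\tilde E_2-m$, so that $v=O(\sqrt{\tilde x})$, and distinguish two regions.

- For $\tilde x>q$ we have $\omega/\tilde x=O(\sqrt q)$. Taylor's formula in (20) gives an error $O(\sqrt q)\,v^2/\tilde x^2$, cut off at large $\tilde x$, and this is integrable. The $O(q^2)$ shift of the boundary $E_*$ contributes $O(q^{3/2})$.
- For $\tilde x<q$ the integrand is bounded by a multiple of $v^2/(x_2x_4)=O(p_2^{-2}+p_4^{-2})$. Since $dv\,d\tilde E_2=d^3p_2/(2\pi E_2E_4)$ and $p_2,p_4=O(\sqrt q)$, this region contributes $O(\sqrt q)$. So does the same region in (23).

This proves (24). Now subtract $\Psi(0,v)$ for $q<q_\Lambda\equiv[2m\Lambda/(1-v^2)]^{1/2}$. The subtracted term has a $q$ integral equal to $L/2+O(m_r)$, and gives the first term of (11). In the rest we may set $m_D=0$. By (24), the error is $O(m_D^{1/2})$. This yields (11), with

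$$
R_0=2c\int_{-1}^1dv\int_0^\infty\frac{dq}q\,\big[\Psi(q,v)-\theta(q_\Lambda-q)\,\Psi(0,v)\big],\tag{25}
$$

and completes the proof of Theorem 2.

## 4. Closure of the small angle equations and convergence of solutions

### 4.1 Conservation laws and the effective temperature

We first determine $j_0$ at small momentum. Since $\Pi\geq0$, and $\Pi$ decreases with $E_*$,

$$
0\le Z\le\tfrac23\min(v_1,v_2)^3\,\big[6p_1^2p_2^2+4m^2(p_1^2+p_2^2)\big].\tag{26}
$$

For small $x_1$ and $x_2>x_1$, $Z=\frac23v_1^3\,[4m^2p_2^2+O(x_1E_2^2)]$. By the definition of $j$,

$$
g_1'h_2-h_1g_2'=\frac1T\left(\frac{j_1h_2}{p_1^2}-\frac{h_1j_2}{p_2^2}\right),
$$

and $j$ is bounded. By (26), the first term contributes $O(p_1\ln p_1)$ to $j_0$. In the second, $\int dx_2\,Zj_2/p_2^2=\frac83m^2v_1^3\,[\mathcal S+O(x_1\ln x_1)]$. Hence

$$
j_0=-\frac{\kappa\,mT}{48\pi^3}\,\frac{\mathcal S}{p}+O(p\ln p).\tag{27}
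$$

This proves that statements 1 and 3 of Theorem 3 are equivalent. It also shows that $j_0(0)=0$ when $\mathcal S=0$, so that (13) conserves particle number.

Next, $\int j_0\,dx=0$ by antisymmetry, the double integral being absolutely convergent by (26). Also $xj_0\to0$ at the origin. Therefore

$$
\partial_\tau\int dx\,pE\,x\,g=-L\int dx\,(\lambda j+j_0)=-\lambda L\,\mathcal S,
$$

which proves the equivalence of 1 and 2.

The exact rate of the condensate follows from (4) by taking for $\phi$ the indicator of the origin, so that $D\phi=-1$. By Sect. 3.1, $\langle N\rangle/xy$ is smooth and rapidly decreasing, so $x(z+2m)\langle G\rangle$ has an integrable bound. As $m_r\,dy/(y+m_r)^2$ concentrates at $y=0$, (18) gives

$$2\pi^2m_r\,\partial_\tau n_c\to-\lambda\mathcal S.$$

This proves the equivalence of 1 and 4.

Finally, $j=p^2h(1-T\psi')$ and $\psi(0)=0$. The entropy production, multiplied by $2\pi^2$, is

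$$
\int dx\,pE\,\psi\,\partial_\tau g=\frac{\lambda L}T\left[\int\frac{j^2}{p^2h}\,dx-\mathcal S\right]+\frac{cL}2\iint dx_1dx_2\,Z\,h_1h_2(\psi_1'-\psi_2')^2 .
$$

For $\mathcal S=0$ it is nonnegative. It vanishes only if $j\equiv0$, that is, $\psi=x/T$. This completes the proof of Theorem 3.

The condition $\mathcal S=0$ is not implied by the relation $T^*=I_a/I_b$ used in [4] to argue for energy conservation. There $I_a\propto\int dx\,E^2h$ and $I_b\propto-\int dx\,E^2g'$. Both diverge linearly for the distributions (2), and with a common cutoff their ratio tends to $T$ for every $r$. On the other hand,

$$
\mathcal S=\int dx\left[\Big(p^2\coth\frac x{2T}-2TE\Big)\,r+p^2r^2\right],
$$

and the coefficient of $r$ is at least $2mT$. Thus $\mathcal S>0$ for every nonzero $r\ge0$. The energy lost in that case is carried by the last term of (9), which does not appear in [4].

### 4.2 Convergence of the solutions

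Linearizing (3) and (4) gives the form of $A$, with all distributions taken at equilibrium:

$$
\begin{aligned}
\mathcal E(\chi)={}&\lambda\int dx\,dy\,\frac{x(z+2m)}{(y+m_r)^2}\,g_kg_q(1+g_P)\,\big\langle(\chi_k+\chi_q-\chi_P)^2\big\rangle\\
&+\frac{\pi^2\kappa}2\int d\Phi\,\frac{s|u|\,g_1g_2(1+g_3)(1+g_4)}{(|t|+m_D^2)^2}\,(\chi_1+\chi_2-\chi_3-\chi_4)^2 .
\end{aligned}\tag{28}
$$

Its domain consists of all $\chi\in\mathcal H$ for which it is finite. It is densely defined, and closed by Fatou's lemma. It is rotation invariant, so each component $\varphi Y$ can be treated separately. Let $\mathcal E_n$ denote $\mathcal E/L$ for $\ell=0$ and $m_r\mathcal E$ for $\ell\ge1$, along a sequence $m_D\to0$.

We use Mosco's theorem [13]. Suppose that:

- (a) every $\varphi$ is the strong limit of some $\varphi_n$ with $\limsup\mathcal E_n(\varphi_n)\le\mathcal F(\varphi)$;
- (b) $\liminf\mathcal E_n(\varphi_n)\ge\mathcal F(\varphi)$ whenever $\varphi_n\to\varphi$ weakly.

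Then $\mathcal F$ is closed and, if it is densely defined, the associated semigroups converge strongly, uniformly on bounded time intervals. Variational convergence has been applied to the classical grazing limit in [14]. Our averaging of difference quotients follows the idea of [15].

**Condition (a).** For $\varphi\in C_c^\infty(0,\infty)$, $\mathcal E(\chi)$ is minus the coefficient of $\epsilon$ in $(\chi,C[g_T+\epsilon h_T\chi])$. This expression is a cubic polynomial in $\epsilon$, so Theorems 1 and 2 apply to its coefficients. They give $\mathcal E_n(\varphi)\to\mathcal F_\ell(\varphi)$.

Adding a collision invariant, $bx$ for $\ell=0$ or $ap$ for $\ell=1$, changes neither side. It remains to show that such functions are dense for the norm $(\|\varphi\|^2+\mathcal F_\ell)^{1/2}$; a diagonal argument then gives (a).

For $\ell\ge1$ this is the density of $C_c^\infty$ in a weighted $L^2$ space. For $\ell=0$, subtract $bx$ so that $\int p^2h_T\varphi'^2<\infty$. By (26), $\int dx_2\,Zh_{T2}=O(p_1^2)$, so this integral also controls the second term of $\mathcal F_0$.

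Near the origin $p^2h_T\sim1/x$, so $\varphi$ has a limit there, and the limit is zero because $\varphi\in\mathcal H$. The Cauchy–Schwarz inequality then gives $\varphi=o(x)$. Cutting $\varphi$ off on $[\epsilon,2\epsilon]$ therefore costs $o(1)+O(\epsilon^{-2}\int_\epsilon^{2\epsilon}\varphi^2dx/x)=o(1)$. The cost of a cutoff at infinity is controlled by the tails of $\|\varphi\|^2$ and of $\int p^2h_T\varphi'^2$. Mollification completes the argument.

**Condition (b) for $\ell=0$.** We may assume that $\mathcal E_n(\varphi_n)$ is bounded and converges to its lower limit. Restrict the first integral of (28) to $x$ in a compact interval $I\subset(0,\infty)$ and to $y<\delta$. There

$$
x(z+2m)\,g_kg_q(1+g_P)\ge(1-\epsilon)\,\frac{T}{y}\,p^2h_T(x),\tag{29}
$$

with $\epsilon\to0$ as $\delta\to0$. Let $\pi_n$ be the probability measure on $(0,\delta)$ proportional to $y\,dy/(y+m_r)^2$. Its normalization is $L+O(1)$, and it concentrates at $y=0$. By Jensen's inequality, the first term of $\mathcal E_n$ is at least

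$$
(1-\epsilon-o(1))\,\lambda T\int_Idx\,p^2h_T\,(U_n-b_n)^2,
$$

$$
U_n=\int d\pi_n\,\frac{\varphi_n(x+y)-\varphi_n(x)}y,\qquad b_n=\int d\pi_n\,\frac{\varphi_n(y)}y .
$$

Transferring the difference quotient to a test function shows that $U_n\to\varphi'$ as distributions. Since $U_n-b_n$ is bounded in $L^2(I)$, the numbers $b_n$ are bounded. Along a subsequence, $U_n-b_n\to\varphi'-b$ weakly in $L^2(I)$.

We use weak lower semicontinuity, let $\delta\to0$, and let $I$ increase to $(0,\infty)$. The constants $b$ remain bounded in this process. Passing to a limit point gives the first term of $\mathcal F_0$.

In the second integral of (28) we use (22). Restrict it to $m_D/\delta<q<\delta$ and to a compact subset of $\{0<|v|<\min(v_1,v_2)\}$. The weight of $[(\varphi_1+\varphi_2-\varphi_3-\varphi_4)/\omega]^2$ is then at least

$$(1-\epsilon)\,c\,v^2\,\Pi|_{q=0}\,h_{T1}h_{T2}\,\frac{dq}{q},\qquad\text{with}\quad\int\frac{dq}{q}=\frac L2+O(1).$$

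The average of this quotient over $dq/q$ tends to $\varphi_2'-\varphi_1'$ as a distribution. Jensen's inequality and lower semicontinuity give the second term of $\mathcal F_0$.

**Condition (b) for $\ell\ge1$.** Drop the second integral of (28), and now take $\pi_n\propto m_r\,dy/(y+m_r)^2$. By (29), the weight of $\langle(\chi_k+\chi_q-\chi_P)^2\rangle/q^2$ is at least $(1-\epsilon-o(1))\,2\lambda mT\,p^2h_T\,d\pi_n\,dx$.

For $\ell=1$, the angular average equals $|\varphi(x)\hat{\mathbf k}+\varphi(y)\hat{\mathbf q}-\varphi(z)\hat{\mathbf P}|^2$. Keeping only the component orthogonal to $\mathbf P$ bounds it below by

$$q_\perp^2\left[\frac{\varphi(x)}{k}-\frac{\varphi(y)}{q}\right]^2,$$

where $q_\perp/q\to1$ uniformly on $I$ as $y\to0$. The preceding argument gives $\mathcal F_1$.

For $\ell\ge2$ write

$$
\frac{\chi_k+\chi_q-\chi_P}{q}=\alpha\,Y(\hat{\mathbf P})+\varphi(x)\,\frac{Y(\hat{\mathbf k})-Y(\hat{\mathbf P})}{q}+a\,Y(\hat{\mathbf q}),
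$$

with $\alpha=[\varphi(x)-\varphi(z)]/q$ and $a=\varphi(y)/q$. The mean square is a quadratic form in $(\alpha,\varphi(x),a)$, computed from $\langle Y(\mathbf n)Y(\tilde{\mathbf n})\rangle=\mathrm P_\ell(\mathbf n\cdot\tilde{\mathbf n})$. As $y\to0$ its coefficients converge, uniformly on $I$, to those of

$$
Q=\alpha^2+2\mathrm P_\ell(0)\,\alpha a+a^2+\frac{\ell(\ell+1)}2\,\frac{\varphi^2}{p^2}-2\mathrm P_\ell'(0)\,a\,\frac\varphi p .
$$

For even $\ell$, $\mathrm P_\ell'(0)=0$ and $|\mathrm P_\ell(0)|\le\frac12$. For odd $\ell$, $\mathrm P_\ell(0)=0$ and $|\mathrm P_\ell'(0)|=\ell\,|\mathrm P_{\ell-1}(0)|\le\ell/2$. Hence $Q$ is positive definite, and $Q\ge a^2/2$ when $\alpha=0$.

For small $\delta$ the mean square is thus at least $(1-\epsilon)Q$, and Jensen's inequality applies. The average of $\alpha$ tends to zero as a distribution, because $y/q=O(\sqrt y)$. The average of $a$ is bounded. As before, we obtain

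$$
\liminf\mathcal E_n(\varphi_n)\ge2\lambda mT\,\min_a\int_0^\infty dx\,p^2h_T\,Q|_{\alpha=0}.
$$

Since $\int p^2h_T\,dx$ diverges at the origin, only $a=0$ can give a finite value. That value is $\mathcal F_\ell(\varphi)$.

**Uniformity in time.** The kernels of the $B_\ell$ are spanned by $x$ and the components of $\mathbf p$, which are also annihilated by $A$. On their orthogonal complement, $e^{-\sigma B_\ell}\varphi\to0$ as $\sigma\to\infty$.

Choose $\sigma_0$ for which this vector is small. Mosco's theorem gives uniform convergence up to the rescaled time $\sigma_0$. Afterwards both solutions remain small, because both evolutions are contractions. The contraction property also allows us to sum over harmonics. This proves (15).

**Identification of $B_0$.** Let $\varphi$ be in the domain of $B_0$. Testing with functions of compact support gives $pEh_TB_0\varphi=-J'$, where $J=\lambda j+j_0$ and

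$$
j=Tp^2h_T(\varphi'-b),\qquad j_0=c\int dx_2\,Z\,h_{T1}h_{T2}(\varphi_1'-\varphi_2').
$$

These are the fluxes (5), linearized with $1/T$ shifted to $1/T-b$. By the Cauchy–Schwarz inequality, $J=O(x^{-1/4})$ at the origin and $J$ decays exponentially at infinity. The orthogonality of $B_0\varphi$ to $x$ therefore gives $\int J\,dx=0$. Since $\int j_0\,dx=0$, we find $\int j\,dx=0$.

The limiting solution lies in the domain of $B_0$ at every positive time. It therefore satisfies the linearized condition $\mathcal S=0$, whether or not the initial data do.

## 5. Conclusion

In the presence of a condensate, the dominant small angle process is the angular diffusion (12), at a rate proportional to $n_cT/m_D^2$. The logarithmic equations of Blaizot and Liao describe the slower evolution of the isotropic part. They must be supplemented by the condition $\mathcal S=0$, which ensures energy conservation and an H-theorem. The corrections to the leading logarithm are given by (7) and (25). In the linear regime, Theorem 4 shows that both the isotropization and the closure follow from the Boltzmann equation.

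Theorems 1–3 are nonlinear but concern the collision term, while convergence of solutions is proved only for the linearized equation. For anisotropic distributions, only the leading singularity of $C_0$ has been calculated. As in [4], the masses are fixed parameters and inelastic processes are left out, although these can prevent condensation in QCD [5].
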